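# A uniform trace formula for penumbra diffraction in concave billiards

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trace formula which remains valid at tangency is proved for planar Sinai billiards with smooth, strictly convex scatterers of arbitrary shape. It covers the lit region, the penumbra, the onset of creeping and the transitions between them, for orbits with any number of nearly tangent segments. The error is smaller than the envelope of each contribution by a factor $k^{-1/3}$, uniformly in the positions of the scatterers. Near tangency the Gutzwiller amplitude is multiplied by a multiple Fresnel integral which depends on the stability of the whole orbit. This differs at leading order from the product of Fresnel factors used previously. At exact tangency it becomes a Gaussian orthant probability.

## 1. Introduction

Gutzwiller's formula [1] expresses the spectral density of a chaotic billiard through its periodic orbits. For isolated orbits which meet the boundary transversally it is a theorem [2]. In a concave billiard, however, a small change of the geometry can make an orbit tangent to a scatterer. The orbit then merges with a partner that has one more reflection, and both disappear. The spectrum varies continuously through this bifurcation, so the classical amplitudes cannot be correct near it. Well inside the shadow their place is taken by the creeping orbits of Vattay, Wirzba and Rosenqvist [3].

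The intermediate region, the *penumbra*, was studied by Primack, Schanz, Smilansky and Ussishkin [4] for a circular scatterer. They multiplied the Gutzwiller amplitude by one Fresnel factor for each nearly tangent segment, and added glancing terms of order $k^{-1/6}$. They also found a gap on each side of the penumbra in which none of their approximations works, and called for a uniform theory.

Later progress concerned mainly other singularities. A uniform formula for a single diffraction at a corner was derived by Sieber, Pavloff and Schmit [5]. Multiple forward diffraction was treated for polygons by Bogomolny, Pavloff and Schmit [6], and rigorously for cone surfaces by Ford, Hassell and Hillairet [7]. For concave boundaries Kangabire [8] recently computed the trace of the *classical* flow at an orbit with one tangency. Uniform expressions for the field of one smooth obstacle are well known [9, 10], and multiple Fresnel integrals describe radio propagation over a row of edges [11]. To our knowledge no uniform quantum trace formula has been given for tangent orbits. Even the leading singularity of the wave trace at such an orbit does not seem to have been established.

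In this paper we prove such a formula, equations (19)–(21) below. It closes both gaps, applies to non-circular scatterers and comes with an error bound. It also corrects the leading term of [4]. A Fresnel factor varies on the same scale $k^{-1/2}$ as the saddle point integrals in the trace, and therefore cannot be taken outside them. For example, we shall meet an orbit with two tangencies whose weight is $1/3$ rather than $1/4$.

The method is to integrate over the directions of the segments. In these variables the saddle point stays nondegenerate at tangency, and the bifurcation appears as a simple pole. The main analytic input is the expansion of the surface current on one obstacle due to Melrose and Taylor [10].

Section 2 contains the derivation and ends with the precise statement. Section 3 treats its limiting cases and compares them with [4]. Conclusions follow in section 4, and three technical steps are proved in the appendices.

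## 2. Uniform theory of diffraction for dispersing billiards

We consider a torus $\mathbb R^2/\Lambda$ with finitely many disjoint convex scatterers, whose boundaries are $C^\infty$ and have positive curvature. The Dirichlet eigenvalues are $k_n^2$. The geometry may vary over any compact family obtained by translating, rotating and scaling the scatterers while keeping them disjoint. All estimates are uniform in this family. A term is called *negligible* if it is $O(k^{-\infty})$.

Let $I\subset(0,\infty)$ be a compact interval which contains none of the bouncing ball lengths $|\lambda|$, $\lambda\in\Lambda$. For a smooth function $\varphi$ supported in the interior of $I$ we study

$$
d_\varphi(k)=\sum_n\hat\varphi(k-k_n),\qquad \hat\varphi(k)=\frac1{2\pi}\int\varphi(x)e^{ikx}dx. \tag{1}
$$

We begin with the multiple scattering expansion (cf. [12]). Let $G(x)=\frac i4H_0^{(1)}(k|x|)$. For $\operatorname{Im}k>0$, let $Q$ be the operator on the boundary with kernel $\sum_\lambda G(x+\lambda-y)$. Write $Q=Q_0+Q_1$, where $Q_0$ is the free interaction of each scatterer with itself.

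The Dirichlet condition changes the trace of the resolvent of the torus by $-\operatorname{Tr}(Q^{-1}\partial_kQ)/2k$. For the scatterers placed separately in the plane the same formula holds with $Q_0$. The interior spectra cancel in the difference, so that

$$
\int_0^\infty e^{ikx}W(x)\,dx=\frac i2\,\partial_k\log\det(1+Q_0^{-1}Q_1)=\frac1{2i}\,\partial_k\sum_\alpha\frac{T_\alpha(k)}{r_\alpha}. \tag{2}
$$

Here $W$ is $\sum_n\cos k_nx$, minus the wave trace of the empty torus, minus the relative wave traces of the single scatterers. The torus term is smooth on $I$. So are the single scatterer terms. Indeed, by finite propagation speed they can be computed on a very large torus, where no orbit has a length in $I$ and the Poisson relation [13] applies.

A *code* $\alpha$ is a chain $K_1,\dots,K_N,K_{N+1}=K_1+\lambda$ of scatterers in the plane with distinct neighbours, taken up to cyclic shifts and lattice translations. Its number of repetitions is $r_\alpha$, and $T_\alpha$ is the corresponding term of $\operatorname{Tr}(-Q_0^{-1}Q_1)^N$.

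For $\operatorname{Im}k\ge1$ the operators $Q^{-1}$ and $Q_0^{-1}$ are polynomially bounded [14], while crossing a gap $d$ gives a factor $e^{-d\operatorname{Im}k}$. By the Paley–Wiener theorem, the series (2) can therefore be truncated to finitely many codes without changing $W$ on $I$. Each $T_\alpha$ is polynomially bounded down to the real axis for $|k|\geq 1$, since a convex body is non-trapping [15]. Hence

$$
d_\varphi=\frac1{2\pi i}\sum_\alpha\frac1{r_\alpha}\,\hat\varphi'*T_\alpha+O(k^{-\infty}), \tag{3}
$$

and only large real $k$ matter in the convolution.

Let $\omega=(\cos\theta,\sin\theta)$. Let $\psi_\theta$ be the total wave produced by $e^{ik\omega\cdot x}$ incident on one scatterer, and let $J_\theta=\partial_n\psi_\theta$, with $n$ pointing out of the scatterer. Between two disjoint convex bodies, Sommerfeld's integral gives $G(x-y)=\frac i{4\pi}\int\chi(\theta)e^{ik\omega\cdot(x-y)}d\theta$ up to a negligible smooth kernel. The cutoff $\chi$ is supported in an open half circle and equals 1 near all directions of $x-y$. Up to negligible terms we obtain

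$$
T_\alpha=\int d^N\theta\;e^{ik\omega_N\cdot\lambda}\prod_{j=1}^N\chi_j(\theta_j)F_j(\theta_j,\theta_{j-1}),\qquad
F(\theta',\theta)=-\frac i{4\pi}\oint e^{-ik\omega'\cdot x}J_\theta\,ds, \tag{4}
$$

where $\theta_0=\theta_N$ and $F_j$ is the scattering amplitude of $K_j$.

### 2.1 The scattering amplitude

We use the following result of Melrose and Taylor [10] (see [16] for its form on the whole boundary):

$$
e^{-ik\omega\cdot x}J_\theta(x)\sim\sum_{l\ge0}\ \sum_{p=0}^{2l}k^{2/3-l+p/3}\,b_{lp}(\theta,x)\,\Psi^{(p)}\big(k^{1/3}Z(\theta,x)\big). \tag{5}
$$

The $b_{lp}$ are smooth, $Z$ is a smooth positive multiple of $-\omega\cdot n$, and the expansion may be differentiated in $\theta$, $x$ and $k$. It is usually quoted with $p\le l$, but we need only the weaker form (5). Fock's function is

$$
\Psi(\tau)=\frac{e^{-i\pi/6}}{2\pi}e^{-i\tau^3/3}\int_{\mathcal C}\frac{e^{-iz\tau}}{A(z)}dz,\qquad A(z)=\operatorname{Ai}(e^{2\pi i/3}z), \tag{6}
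$$

where $\mathcal C$ runs from $\infty e^{2\pi i/3}$ through $0$ to $+\infty$. As $\tau\to-\infty$, $\Psi$ and its derivatives decrease rapidly. As $\tau\to+\infty$ it has the differentiable expansion $-2i\tau+\frac12\tau^{-2}+\dots$ in the powers $\tau^{1-3j}$.

To isolate the forward peak of $F$, take a constant vector $e$. The function $(e\cdot\nabla-ik\,e\cdot\omega)\psi_\theta$ is purely outgoing. Its boundary value is $(e\cdot n)J_\theta$ and its amplitude is $ik\,e\cdot(\omega'-\omega)F$. By Green's theorem, an outgoing wave with boundary value $g$ has amplitude $\frac i{4\pi}\oint gJ_{\theta'+\pi}ds$. Therefore

$$
e\cdot(\omega'-\omega)\,F(\theta',\theta)=\frac1{4\pi k}\oint(e\cdot n)\,J_\theta J_{\theta'+\pi}\,ds. \tag{7}
$$

This is Hadamard's formula for a translation. The same device underlies the embedding formulae of diffraction theory [17].

Suppose $\theta'-\theta$ is small. Let $n_\sigma$ ($\sigma={\rm l},{\rm r}$) be the two unit vectors perpendicular to $\omega+\omega'$, and let $x_\sigma$ be the boundary points with these normals. The two currents in (7) are lit on opposite sides, so their product is negligible away from $x_{\rm l}$ and $x_{\rm r}$.

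For each side define the signed deflection $q$ by $\omega'-\omega=q\,n_\sigma$, and put $h=n_\sigma\cdot x_\sigma$. A partition of unity $\chi_{\rm l}+\chi_{\rm r}=1$ separating the two points gives exactly $F=F_{\rm l}+F_{\rm r}$, with

$$
F_\sigma=\frac{P_\sigma\,e^{-ikqh}}{2\pi i\,q},\qquad P_\sigma=\frac i{2k}e^{ikqh}\oint\chi_\sigma\,(n_\sigma\cdot n)J_\theta J_{\theta'+\pi}\,ds. \tag{8}
$$

Away from the forward direction we write $F$ as a single term of this form, with $q=|\omega'-\omega|$.

Let $R$ be the radius of curvature at $x_\sigma$, and set

$$
\mu=(kR/2)^{1/3},\qquad t=\mu q,\qquad w(t)=\begin{cases}(1+t)^{3/2},&t\ge0,\\ (1+|t|)^{-\nu},&t<0,\end{cases}
$$

with arbitrary fixed $\nu>0$. In appendix A we prove that, for angular derivatives of any order $l$,

$$
\partial^lP=O(k^{l/3}w(t)),\qquad P=\mathcal P(t)+O(k^{-1/3}w(t)),\qquad P|_{q=0}=1+O(k^{-\infty}), \tag{9}
$$

where

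$$
\mathcal P(t)=\frac{e^{i\pi/6}}{2\pi}e^{-it^3/12}\int_{\mathcal C}\frac{e^{-izt}}{A(z)^2}dz. \tag{10}
$$

Apart from elementary factors this is the Pekeris caret function [9]. In the lit region, the penumbra and the shadow it behaves as

$$
\mathcal P(t)=\begin{cases}
e^{-i\pi/4}\sqrt\pi\,t^{3/2}\,[1+O(t^{-3})],&t\to+\infty,\\[2pt]
1-i\,2^{1/3}e^{i\pi/3}c_0\,t+O(t^2),&t\to0,\\[2pt]
|t|\,e^{-i\pi/6+i|t|^3/12}\displaystyle\sum_n\frac{\exp(ie^{i\pi/3}a_n|t|)}{\operatorname{Ai}'(-a_n)^2},&t<0.
\end{cases} \tag{11}
$$

Here $-a_n$ are the zeros of $\operatorname{Ai}$, and $c_0\approx0.99619$ is the constant called $c$ in [4].

The pole in (8) can be regularized in two ways. For $s=\pm$ put

$$
F_\sigma^s=\frac{P_\sigma e^{-ikqh}}{2\pi i(q+is0)}=-s\frac k{2\pi}\int_0^\infty du\;P_\sigma\,e^{-ikq(h-su)}. \tag{12}
$$

Thus $F^-_\sigma$ describes paths through the points $x_\sigma+un_\sigma$ outside the scatterer. The two sides have opposite $q$. The last relation in (9) therefore gives, up to negligible terms and with $\delta=\delta(\theta'-\theta)$,

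$$
F^+_\sigma=F^-_\sigma-\delta,\qquad \delta+F=F^-_{\rm l}+F^-_{\rm r}. \tag{13}
$$

### 2.2 Periodic orbits near tangency

Choose a side wherever the deflection is small. The phase of (4) is then $\Phi=\sum_j\omega_j\cdot(x_{j+1}-x_j)$, where $x_j\in\partial K_j$ has normal $n_j$ and $\omega_j-\omega_{j-1}=q_jn_j$. Sliding $x_j$ along the boundary does not change $\Phi$ to first order. With $\perp$ denoting rotation by $\pi/2$, it follows that

$$
\partial\Phi/\partial\theta_j=\omega_j^\perp\cdot(x_{j+1}-x_j). \tag{14}
$$

The stationary points are polygons which obey the mirror law. Their segment lengths are denoted by $\ell_j$.

We differentiate again, using $dx_j=\frac12R_jn_j^\perp(d\theta_{j-1}+d\theta_j)$ and $\omega_j\cdot n_j=-\omega_{j-1}\cdot n_j=q_j/2$. The Hessian of $\Phi$ is $-H$, and $dq=B\,d\theta$, where

$$
\begin{gathered}
\xi\cdot H\xi=\sum_j\ell_j\xi_j^2+\sum_j\rho_j(\xi_{j-1}+\xi_j)^2,\qquad\rho_j=R_jq_j/4,\\
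(B\xi)_j=(n_j\cdot\omega_j^\perp)(\xi_j-\xi_{j-1}),\qquad C=BH^{-1}B^T .
\end{gathered}\tag{15}
$$

The matrix $H$ stays positive definite when some $q_j$ pass through zero. The polygon therefore continues smoothly through tangency, as a maximum of $\Phi$.

Fix a small $q_0>0$. A *generalized orbit* is a closed oriented polygon on the torus with the following two properties.

* Every vertex lies on the boundary and obeys the mirror law, with $q_j=2\omega_j\cdot n_j>-q_0$.
* Every segment, lifted to the plane, joins two different scatterers and meets no third one.

A vertex with $q_j>0$ is an ordinary reflection, and a point of tangency counts as a vertex with $q_j=0$. A vertex with $q_j<0$ is a shallow reflection from inside, which represents a short creeping arc.

We now rearrange the codes into generalized orbits. By compactness it suffices to work in a small neighbourhood of a reference geometry.

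Insert (5) in (4) and integrate over both boundary points and angles. A derivative of the amplitude costs at most $k^{1/3}$, so regions without stationary points are negligible. So is the shadow side of each scatterer. The remaining stationary points in the reference geometry satisfy $\omega_j-\omega_{j-1}=q_jn_j$ with $q_j\ge0$. If $q_j=0$, the polygon goes straight on and touches or crosses $K_j$. We call this a *passage*.

For any other points $x_j'\in K_j$, convexity gives

$$
\sum_j|x'_{j+1}-x'_j|\ \ge\ \sum_j\omega_j\cdot(x'_{j+1}-x'_j)=\sum_j\ell_j+\sum_jq_j\,n_j\cdot(x_j-x_j')\ \ge\ \sum_j\ell_j .
$$

Equality forces the same directions and the same reflection points. Thus all stationary polygons of a code have the same length, and the polygon is unique if it has a reflection. If the length is outside $\operatorname{supp}\varphi$, integration by parts in $k$ shows that the code is negligible in (3). This disposes of all polygons without reflections, whose length is $|\lambda|$.

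The codes belonging to one polygon contain all its reflections and an arbitrary subset of its passages. If the polygon is an $r$-fold repetition, their sum with the weights $1/r_\alpha$ is

$$
\frac1r\int d\theta\;\chi(\theta)\,e^{ik\omega_N\cdot\lambda}\prod_{\rm reflections}F_j\prod_{\rm passages}(\delta+F_j). \tag{16}
$$

Here $\chi$ localizes near the directions of the polygon. Insert (13) and (12), which places each passage at a point $x_\sigma+u_jn_\sigma$. By (14), the components of the gradient of the phase are, up to sign, the differences between the transverse offsets of successive points from the polygon. The offsets vanish at reflections, so the gradient is bounded below by a constant times the largest offset.

Consequently (16) is negligible if the polygon crosses the interior of a scatterer. Otherwise the polygon is a periodic orbit with $m\ge0$ tangencies. Each factor $\delta+F_j$ may then be replaced by $F_j^-$ for the touching side, and only small $u_j$ contribute.

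Return to the actual, nearby geometry, and put $\mathcal L(u)=\max_\theta[\Phi-\sum_{j=1}^mu_jq_j]$, with the maximum taken locally. The rows of $B$ belonging to the tangencies are linearly independent, because there is at least one other vertex. The Hessian of $\mathcal L$ is the corresponding block of $C$ and is therefore positive definite. Also $\partial_j\mathcal L=-q_j$.

For $S\subset\{1,\dots,m\}$, let $u^S$ minimize $\mathcal L$ subject to $u_j=0$ for $j\in S$. This defines a polygon $\gamma_S$. It has a vertex on $K_j$ for $j\in S$, and passes the other $K_j$ at the signed clearances $u^S_j$. Put $\epsilon^S_j=1$ if $u_j^S-\partial_j\mathcal L(u^S)>0$, and $\epsilon_j^S=0$ otherwise. Appendix B proves the polynomial identity

$$
\prod_{j=1}^mX_j=\sum_S\ \prod_{j\notin S}\epsilon_j^S\ \prod_{j\in S}(X_j-\epsilon^S_j). \tag{17}
$$

We apply it with $F_j^-$ in place of $X_j$ and $\delta$ in place of 1. The first product retains exactly those $\gamma_S$ which clear all the omitted scatterers. By (13), the second product assigns $F^+$ to a vertex with $q_j>0$ and $F^-$ to the others. Thus (16) becomes a sum of the integrals

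$$
T_\gamma=\int d^N\theta\,\chi\,e^{ik\omega_N\cdot\lambda}\prod_jF_j^{s_j},\qquad s_j=\begin{cases}+,&q_j>0,\\-,&q_j\le0,\end{cases} \tag{18}
$$

where $N$ now counts the vertices of $\gamma$. Collecting cyclically equivalent subsets turns $1/r$ into $1/r_\gamma$, where $r_\gamma$ is the number of repetitions of $\gamma$.

Every generalized orbit with length in $I$ is one of the $\gamma_S$. Indeed, as $q_0$ and the neighbourhood shrink, such orbits accumulate only at periodic orbits of the reference billiard, and near these the maximum of $\Phi$ is unique.

### 2.3 The uniform trace formula

Substitute (12) in (18) and integrate over the angles. The choice of the signs $s_j$ makes the corner $u=0$ the minimum of the remaining phase on $u\ge0$. The integral is therefore determined by data on $\gamma$ itself, however small or large the $q_j$ are. It is evaluated in appendix C. The bound found there also shows that polygons with some $q_j\le-q_0$ are negligible. Together with (3), this gives the main result.

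*Under the assumptions stated at the beginning of section 2, for sufficiently small $q_0$ and every $\nu>0$,*

$$
d_\varphi(k)=\frac1{2\pi}\sum_{\gamma:\,L_\gamma\in I}\frac{L_\gamma}{r_\gamma}\,e^{ikL_\gamma}\Big[\varphi(L_\gamma)\,\mathcal A_\gamma(k)+O(k^{-1/3}E_\gamma)\Big]+O(k^{-\infty}) \tag{19}
$$

*uniformly in the geometry. The finite sum runs over the generalized orbits, $L_\gamma$ is the length, and*

$$
\mathcal A_\gamma=\frac{(-1)^N}{\sqrt{\det H}}\Big(\frac k{2\pi i}\Big)^{N/2}\int_0^{s_1\infty}\!\!\!\cdots\!\int_0^{s_N\infty}\!\!d^Nv\;e^{ik(q\cdot v+\frac12v\cdot Cv)}\Big[1+\sum_j\mu_j(Cv)_j\frac\partial{\partial t_j}\Big]\prod_j\mathcal P(t_j). \tag{20}
$$

*The amplitude satisfies $\mathcal A_\gamma=O(E_\gamma)$, with the envelope*

$$
E_\gamma=\prod_{j=1}^N\frac{w(t_j)}{1+k^{1/2}|q_j|}. \tag{21}
$$

The integral (20) converges absolutely after the rotation $v\to e^{i\pi/4}v$. The derivative term is the analogue of slope diffraction. It can be of relative order $k^{-1/6}$ and must be kept.

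## 3. Diffraction effects in the Sinai billiard

### 3.1 The lit region and the shadow

If $k^{1/2}|q_j|\gg1$, the integral over $v_j$ reduces at leading order to $i/(kq_j)$. When all $t_j\gg1$, the first line of (11) gives

$$
\mathcal A_\gamma\simeq(-1)^N\Big(\frac{\prod_j\rho_j}{\det H}\Big)^{1/2}=\frac{(-1)^N}{|\operatorname{Tr}M-2|^{1/2}}, \tag{22}
$$

where $M$ is the monodromy matrix. This is Gutzwiller's amplitude. To see the equality, write $H=\ell+\Sigma^T\rho\Sigma$ with diagonal $\ell,\rho$ and $(\Sigma\xi)_j=\xi_{j-1}+\xi_j$. Then $\det H=\det\ell\,\det\rho\,\det(\rho^{-1}+\Sigma\ell^{-1}\Sigma^T)$. The last matrix is the second variation of the length under transverse displacements of the vertices, so (22) is Hill's formula [18].

For $t_j\ll-1$ the third line of (11) gives the sum over creeping modes used in [3]. The two gaps left in [4] are $t_j\approx1$ and $t_j\approx-1$. In them the vertex carries the full coefficient $\mathcal P(t_j)/(2\pi iq_j)$, and it contributes a factor of order $k^{-1/6}$ to (21).

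### 3.2 Almost tangent and ghost orbits

Consider a polygon with $N$ transversal reflections, length $L$ and monodromy matrix $M$. Suppose it passes $m$ scatterers at signed clearances $b_j=O(k^{-1/2})$, a negative value meaning a ghost. Its partners then overlap, and it is best to evaluate their sum (16) directly.

The phase is $\mathcal L(u)=L+\frac12(u-b)\cdot\Gamma^{-1}(u-b)+O(|u-b|^3)$. Here $\Gamma^{-1}$ is the second variation of the length when the path is displaced transversally at the $m$ passages and all reflection points are allowed to adjust. By the second line of (11), the passages contribute the factor

$$
1+ik\,\beta\cdot\Gamma^{-1}(u-b),\qquad\beta_j=c_0e^{i\pi/3}R_j^{1/3}k^{-2/3}.
$$

To this order the factor amounts to replacing $b$ by $b-\beta$. Extending the integral to all $u\in\mathbb R^m$ would restore the delta functions and give (22), which fixes the normalization. With the error estimate of appendix C, the sum of $e^{ikL_\gamma}\mathcal A_\gamma$ over the retained $\gamma_S$ equals

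$$
\frac{(-1)^Ne^{ikL}}{|\operatorname{Tr}M-2|^{1/2}}\;p(z)+O(k^{-1/3}),\qquad z_j=e^{-i\pi/4}k^{1/2}b_j-c_0e^{i\pi/12}R_j^{1/3}k^{-1/6}, \tag{23}
$$

where $p$ is the entire function

$$
p(z)=\int_{y\ge0}\frac{d^my}{\sqrt{\det(2\pi\Gamma)}}\exp\Big[-\frac12(y-z)\cdot\Gamma^{-1}(y-z)\Big]. \tag{24}
$$

The matrix $\Gamma$ is easily found. A piece of the orbit with stability matrix $M'$ and end displacements $y,y'$ changes its length by

$$
(M'_{11}y^2-2yy'+M'_{22}y'^2)/(2M'_{12}). \tag{25}
$$

For $m=1$, with $M$ based at the passage, this gives

$$
p(z)=\tfrac12\operatorname{erfc}\big(-z/\sqrt{2\Gamma}\big),\qquad\Gamma=\frac{M_{12}}{\operatorname{Tr}M-2}. \tag{26}
$$

The Fresnel factor of [4] has the same form, with $\beta=0$ and with $\ell'\ell''/(\ell'+\ell'')$ in place of $\Gamma$. Here $\ell'$ and $\ell''$ are the distances to the ends of the segment. That value corresponds to holding the ends fixed, and it is strictly smaller than $\Gamma$. The two factors therefore differ by an amount of order one when $b\sim k^{-1/2}$. The stability of the whole orbit enters in a similar way for corners [5].

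### 3.3 Exactly tangent orbits

For $b=0$ and $m=1$, equations (23) and (26) give the amplitude

$$
(-1)^N\Big[\frac1{2|\operatorname{Tr}M-2|^{1/2}}-\frac{c_0e^{i\pi/12}R^{1/3}}{(2\pi|M_{12}|)^{1/2}}\,k^{-1/6}\Big]+O(k^{-1/3}).
$$

In this case the direct and glancing terms of [4] are confirmed.

For any $m$, the leading singularity of the wave trace at $L$ is the usual one [2] multiplied by

$$
p(0)=\operatorname{Prob}(Y_1>0,\dots,Y_m>0), \tag{27}
$$

where $Y$ is a centred Gaussian vector with covariance $\Gamma$. This number is positive. Hence the length of a tangent orbit in the interior of $I$ is a singularity of the wave trace, provided no orbit of the same length has the opposite parity of $N$.

The product rule would give $2^{-m}$ in place of (27). For $m=2$, with correlation $\kappa=\Gamma_{12}/\sqrt{\Gamma_{11}\Gamma_{22}}$, one has instead

$$
p(0)=\frac14+\frac{\arcsin\kappa}{2\pi}. \tag{28}
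$$

For the second repetition of an orbit with one tangency, (25) gives $\kappa=2/\operatorname{Tr}M$, where $M$ belongs to the primitive orbit. This is never zero.

As another example, take the orbit bouncing between two discs of radius $R$ across a gap $\ell$, and let a third scatterer touch it at the midpoint. Each half period changes its length by

$$
\frac1\ell\Big[y_1^2+y_2^2-\frac{R\,(y_1+y_2)^2}{2R+\ell}\Big],
$$

so that $\kappa=R/(R+\ell)$. For $\ell=R$ the weight is $1/3$.

## 4. Conclusions

Reflecting, tangent and creeping orbits of a dispersing billiard are described by the single amplitude (20). It requires only the lengths, deflections and curvatures along the orbit, and the one special function (10). Different tangencies of an orbit are coupled through the matrix $C$, and their effects do not factorize.

The construction also answers, near tangency, a question of [4] about the relation between classical and creeping orbits. Both are maxima of the same locally concave function $\Phi$, labelled by a code and a choice of sides. One turns into the other when $q_j$ changes sign.

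The result has definite limits. It is proved for Dirichlet conditions and away from bouncing ball lengths. The constants depend on $I$, so nothing is claimed about orbits as long as the Heisenberg length. In the shadow the envelope decays like an arbitrary power of $|t_j|$, whereas $\mathcal P$ decays exponentially. The creeping terms are thus resolved for $|t_j|$ up to a small multiple of $\log k$. This overlaps the range of [3], but does not include fixed creeping angles. No numerical tests are reported here.

## Appendix A. Estimates for the scattering amplitude

**The current.** Put $c=-\omega\cdot n$ and $a=e^{-ik\omega\cdot x}J_\theta$. For $c>0$, geometrical optics gives $a=-2ikc+1/(Rc^2)+O(k^{-1})$. The second term follows from the transport equation, since the reflected wave has constant amplitude along the boundary and its front has curvature $2/(Rc)$.

Comparison with (5) shows that $b_{00}Z=c$ and that $b_{00}/(2Z^2)-1/(Rc^2)$ is bounded. Hence $k^{1/3}Z=\mu c\,(1+O(c))$, with $\mu$ evaluated at $x$. The linear term of $\Psi$ cancels in $\Psi(\zeta\tau)/\zeta-\Psi(\tau)$. Near the shadow boundary, (5) therefore implies

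$$
a=\frac k\mu\big[\Psi(\tau)+k^{-1/3}\Psi_1(\tau,x,k)\big],\qquad\tau=\mu c. \tag{A1}
$$

The derivatives $\partial_\tau^i\partial_x^l\Psi_1$ are $O((1+\tau)^{1-i})$ for $\tau\ge0$ and decrease rapidly for $\tau<0$, uniformly in $k$.

**The first two relations in (9).** For $q$ bounded away from zero they follow from ordinary stationary phase at the specular point. For small $q$, parametrize the boundary by the angle $\eta$ between $n$ and $n_\sigma$. The two currents in (8) have

$$
c_\mp=\tfrac12q\cos\eta\mp(1-q^2/4)^{1/2}\sin\eta,
$$

and

$$
P=\frac i{2k}\int\chi\,a_-a_+\,e^{ikq\,g(\eta)}R(\eta)\cos\eta\,d\eta,\qquad g(\eta)=\int_0^\eta R(\eta')\sin\eta'\,d\eta'. \tag{A2}
$$

For $t\le2$ substitute $\eta=X/\mu$. As $|t|+|X|$ grows, one of the two arguments $\tau$ tends to $-\infty$ at a proportional rate. The integrand is thus rapidly decreasing in $(t,X)$, together with its derivatives in $t$ and in the mean direction. Taylor expansion in $1/\mu$ gives both relations, with

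$$
\mathcal P(t)=i\int\Psi(t/2-X)\,\Psi(t/2+X)\,e^{itX^2}dX. \tag{A3}
$$

For $t\ge1$ substitute $\eta=qy$. The phase becomes $t^3(y^2+O(qy^3))$. For bounded $y$ the arguments are $t(\frac12\mp y+O(qy))$, and for large $|y|$ the integrand decreases rapidly.

On $|y|\ge1/8$ each integration by parts gains $t^{-3}$ and loses at most $t$. This part is $O(t^{-\infty})$, with all derivatives. Near $y=0$ the amplitude is a symbol of order 3 in $t$, so stationary phase gives a symbol of order $3/2$. Its bound is preserved by $q\partial_q$ at fixed $k$ and by differentiation in the mean direction. Since $1/q=O(k^{1/3})$, the first relation follows.

The terms containing $\Psi_1$ contribute $O(k^{-1/3}t^{3/2})$. In the remaining integral regard $t$ and $q$ as independent. At $q=0$ it equals (A3). Differentiation in $q$ produces a factor $O(y)$ or $O(t^3y^3)$, and either factor gains at least $t^{-3/2}$ under stationary phase. Setting $q=0$ therefore costs $O(q)=O(k^{-1/3}t)$. This proves the second relation.

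**The function $\mathcal P$.** Insert (6) in (A3). The cubic phases cancel $e^{itX^2}$, and the convolution theorem gives (10). The saddle at $y=0$ gives the first line of (11). The residues at the double poles $z=e^{i\pi/3}a_n$ give the third. The second follows by integrating by parts with the Wronskian relation $(\operatorname{Ai}/A)'=-e^{-i\pi/6}/(2\pi A^2)$, which produces the two Airy integrals defining $c_0$ in [4].

**The residue.** Since $F$ is regular, $P_{\rm l}$ and $P_{\rm r}$ have a common value $P_0$ at $q=0$. Hence

$$
\delta+F=F^-_{\rm l}+F^-_{\rm r}+(1-P_0)\delta.
$$

Take a point $y$ inside the scatterer, close to the boundary point with $n=\omega$. Green's theorem gives $e^{ik\omega\cdot y}=\oint G(y-x)J_\theta\,ds$. Only a neighbourhood of the lit arc contributes, and a line separates it from $y$. The plane wave representation of $G$ then shows that $\int\chi\,(\delta+F)e^{ik\omega'\cdot y}d\theta'$ is negligible.

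No reflected ray reaches $y$, so $\chi$ may be confined near $\theta'=\theta$. The terms $F^-_\sigma$ then have no stationary points, since $y$ lies strictly between the two tangent rays. Hence $1-P_0$ is negligible. By interpolation, so are its derivatives.

## Appendix B. The sum over partner orbits

Identity (17) is a nonlinear version of a known decomposition of polyhedra into flipped cones [19]. Only small $u$ are involved, so we may extend $\mathcal L$ to a uniformly convex function on $\mathbb R^m$. We prove (17) for all such functions by induction on $m$.

For $m\le1$ it is immediate, since $\epsilon_1^\emptyset=\epsilon_1^{\{1\}}$. It also holds whenever all $\epsilon^S_j$ vanish. This is the case if $\nabla\mathcal L(0)=0$, and for $\mathcal L_0=\sum_j(u_j+1)^2$.

Let $m\ge2$ and $\nabla\mathcal L(0)\ne0$. Group together the sets $S$ with the same point $u^S$. At such a point put

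$$
S_0=\{j:\partial_j\mathcal L\ne0\},\qquad V=\{j:u_j=\partial_j\mathcal L=0\}.
$$

The group consists of the sets $S_0\cup V'$ with $V'\subset V$, and $|V|<m$. The factors in (17) with $j\notin V$ are common to the group and do not change under a small perturbation of $\mathcal L$.

The factors with $j\in V$ are those of (17) for a function of $u_V$ alone. This function is obtained by setting $u_{S_0}=0$ and minimizing over the variables outside $S_0\cup V$, and it is again uniformly convex. By induction these factors sum to $\prod_{j\in V}X_j$, both before and after the perturbation.

The right side of (17) is therefore locally constant in $\mathcal L$. Since $m\ge2$, we can join $\mathcal L$ to $\mathcal L_0$ by linear interpolation, adding a linear term to keep the gradient at $0$ nonzero. This proves (17).

## Appendix C. Calculation of the orbit contributions

Insert (12) at every vertex of (18), and put $v_j=s_ju_j$. All $u_j$ may be restricted to a small neighbourhood of zero. For transversal reflections this follows by integration by parts in $u_j$. For the other vertices it follows from the offset argument after (16).

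The phase $\Phi+\sum_jv_jq_j$ has a nondegenerate maximum in $\theta$. The $l$-th term of the stationary phase expansion [20] carries $k^{-l}$ and at most $2l$ derivatives, so by (9) it gains $k^{-l/3}$. Up to negligible terms,

$$
T_\gamma=e^{ikL_\gamma}\prod_j(-s_j)\Big(\frac k{2\pi i}\Big)^{N/2}\int_{u\ge0}e^{ikf(u)}g(u)\,du, \tag{C1}
$$

where $f=f_0+O(|u|^3)$ and $f_0=\sum_j|q_j|u_j+\frac12v\cdot Cv$.

Put $\bar w=\prod_jw(t_j)$. At the maximum the deflections are $q+Cv+O(|u|^2)$. Since $w(t+t')/w(t)$ is bounded by a power of $2+|t'|$, there is a fixed $m_0$ such that

$$
\partial^lg=O\big(k^{l/3}\bar w\,(1+k^{1/3}|u|)^{m_0}\big). \tag{C2}
$$

Let $g_0=(\det H)^{-1/2}[1+\sum_j\mu_j(Cv)_j\partial_{t_j}]\prod_j\mathcal P(t_j)$. Interpolating between the first two relations in (9) gives $\partial(P-\mathcal P)=O(k^{1/6}w)$. Hence at $u=0$

$$
g-g_0=O(k^{-1/3}\bar w),\qquad\nabla(g-g_0)=O(k^{1/6}\bar w). \tag{C3}
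$$

**An estimate at the corner.** Introduce

$$
D=u\cdot\nabla,\qquad\Xi=1+k\sum_j|q_j|u_j+k|u|^2 .
$$

The matrix $C$ is positive semidefinite, and positive definite on the nearly tangent vertices. At the other vertices $q_j$ is bounded below. For small $u\ge0$ this gives $|1+ikDf|\ge{\rm const}\cdot\Xi$, and $kD^lf=O(\Xi)$ for all $l$.

Suppose an amplitude $\tilde g$, supported in this region, obeys $D^l\tilde g=O(\varepsilon\,\Xi^{m_1+l/2})$ for all $l$ and some fixed $m_1$. The field $D$ is tangent to the faces of the orthant, so integration by parts produces no boundary terms:

$$
\int_{u\ge0}e^{ikf}\tilde g\,du=\int_{u\ge0}e^{ikf}\,(1-N-D)\frac{\tilde g}{1+ikDf}\,du .
$$

Each application gains $\Xi^{-1/2}$. After finitely many steps the integrand is $O(\varepsilon\,\Xi^{-2N})$. Since $\Xi\ge{\rm const}\cdot[1+(k^{1/2}+k|q_j|)u_j]$ for each $j$, we obtain

$$
k^{N/2}\int_{u\ge0}e^{ikf}\tilde g\,du=O\Big(\varepsilon\prod_j\frac1{1+k^{1/2}|q_j|}\Big). \tag{C4}
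$$

**Reduction to (20).** By (C2), (C3) and Taylor's formula, $g-g_0$ times the cutoff satisfies the hypothesis of (C4) with $\varepsilon=k^{-1/3}\bar w$. We may therefore replace $g$ by $g_0$.

Next interpolate linearly from $f$ to $f_0$. All intermediate phases obey the same bounds. The derivative of the integral along this path has amplitude $ik(f-f_0)g_0$, for which $\varepsilon=k^{-1/2}\bar w$.

Finally, $Df_0\ge{\rm const}\cdot|u|$ outside any fixed neighbourhood of the corner. The same integration by parts shows that removing the cutoff is negligible. We have proved

$$
T_\gamma=e^{ikL_\gamma}\big[\mathcal A_\gamma+O(k^{-1/3}E_\gamma)\big].
$$

Estimate (C4) also gives $\mathcal A_\gamma=O(E_\gamma)$ and $k\partial_k\mathcal A_\gamma=O(E_\gamma)$. Moreover, $E_\gamma$ changes by a bounded factor when $k$ is doubled. The convolution in (3) therefore multiplies the main term by $iL_\gamma\varphi(L_\gamma)$ and preserves the error bound. This proves (19).

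In section 3.2 the linear coefficients of the phase may have either sign, but they are $O(k^{-1/2})$. The bound $|1+ikDf|\ge{\rm const}\cdot\Xi$ then still holds, and the same steps give (23).
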